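\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{Main}{Main Result}

\title{Characterizing $d$-uple Veronese varieties by interpolation\\[1mm]
\large Caract\'erisation des vari\'et\'es de Veronese $d$-uples par interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Schillewaert and Struyve which characterizes $d$-uple Veronese varieties over fields with at least $d^{3/2}$ elements. It rests on counting the zeros of binary forms and on Lagrange interpolation.

\medskip\noindent{\bf R\'esum\'e.}
Nous donnons une preuve \'el\'ementaire du th\'eor\`eme de Schillewaert et Struyve qui caract\'erise les vari\'et\'es de Veronese $d$-uples sur les corps ayant au moins $d^{3/2}$ \'el\'ements. Elle repose sur le d\'ecompte des z\'eros de formes binaires et sur l'interpolation de Lagrange.
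\end{abstract}

\section{Introduction}

Geometric characterizations of Veronese varieties go back to Severi's theorem of 1901 on the complex Veronese surface \cite{Severi}. For higher degree there is a complex characterization in terms of rational normal curves, due to Bompiani; see Tr\'epreau \cite{Trepreau}.

In 1984 Mazzocca and Melone \cite{MM} described quadric Veronese varieties over finite fields of odd order by axioms on their conics. Other fields were treated in \cite{HT,TVM,FM,SVM}. Schillewaert and Struyve \cite{SS} replaced the conics by rational normal curves of degree $d$, and so characterized the $d$-uple Veronese varieties over fields with at least $d^{3/2}$ elements. This note gives a simpler proof of their theorem, under the same hypotheses.

\subsection{Definitions}

Throughout, $\K$ is a commutative field, $q=|\K|$ may be infinite, $V$ is a $\K$-vector space of arbitrary dimension, and $d\geq 2$. A map $F:\K^{n+1}\to V$ is a \emph{form of degree $d$} if
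\[
F(x)=\sum_{|\alpha|=d}x^\alpha v_\alpha \qquad (v_\alpha\in V).
\]
If the $v_\alpha$ are linearly independent, the points $[F(x)]$, $x\neq0$, make up a \emph{Veronese variety} $\mathcal V_n^{d^n}$. For $n=1$ this is a \emph{rational normal curve} $L$ of degree $d$, with \emph{parametrization} $\gamma_L:=F$. If $a,b$ is a basis of $\K^2$, the \emph{tangent line} $T_x(L)$ at $x=[\gamma_L(a)]$ is spanned by the coefficients of $1$ and $t$ in $\gamma_L(a+tb)$. We fix a parametrization for every curve, which identifies the curve with $\mP^1(\K)$. A \emph{projectivity} is a map induced by a linear isomorphism.

Let $X$ be a set of points spanning $\mP(V)$. Let $\Xi$ be a family of $d$-dimensional subspaces of $\mP(V)$, each of which meets $X$ in a rational normal curve of degree $d$; we call these \emph{the curves of $X$}. Following \cite{SS}, $X$ is a \emph{Veronesean cap of degree $d$} if it satisfies three axioms.
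\begin{itemize}
\item[(V1)] Through distinct points $x,y\in X$ there passes exactly one curve, written $xy$.
\item[(V2)] Distinct members of $\Xi$ have only points of $X$ in common.
\item[(V3)] If $L$ is a curve and $x\in X\setminus L$, the union of the lines $T_x(xy)$, $y\in L$, is a plane $T(x,L)$ of $\mP(V)$.
\end{itemize}
The union $T_x$ of all tangent lines at $x$ is a subspace whose dimension does not depend on $x$ (Proposition~\ref{prop:space}). This dimension is the \emph{index} of $X$.

\subsection{Comparison with the earlier proof}

Both proofs view the points and curves of $X$ as a projective space $\cP$. In \cite{SS} the equivalence with the Veronese variety is built by induction on the index. Semilinear maps are glued along $d+1$ hyperplanes of $\cP$, which requires the exact intersections of their spans and control of field automorphisms. The remaining points are then recovered by reconstructing tangent lines. We omit this whole construction. Instead we choose vectors representing the points of $X$ so that they depend polynomially on the parameter along every curve, and then interpolate. We also need neither von Staudt's theorem nor projections of rational normal curves.

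Several ingredients are borrowed, and are proved again here. Proposition~\ref{prop:space} is the argument of Thas and Van Maldeghem \cite{TVM}. Lemma~\ref{lem:zeros} and the estimate in Proposition~\ref{prop:planes} are dual versions of arguments in \cite[\S4.2]{SS}. The use of $d-1$ auxiliary lines to compare cross-ratios comes from \cite[\S4.3]{SS}. Lemma~\ref{lem:poly}(i) is standard in low-degree testing \cite{RS,FS}.

One step is added. The proof in \cite[\S4.2]{SS} takes hyperplanes in general position from a rational normal curve in $\cP$. In index $2$, however, $\cP$ is at that stage only an abstract projective plane, and for finite $\K$ it is not clear that such lines exist. Lemma~\ref{lem:greedy} provides a substitute which needs no coordinates.

\section{Statement of the main result}

\begin{Main}[Schillewaert and Struyve \cite{SS}]
Let $X\subset\mP(V)$ be a Veronesean cap of degree $d$ and finite index $n\geq2$. Suppose that $|\K|\geq d^{3/2}$ and $\dim V\geq M:=\binom{n+d}{d}$. Then $\dim V=M$, and $X$ is a Veronese variety $\mathcal V_n^{d^n}$.
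\end{Main}

We assume these hypotheses from now on; the variant numerical conditions mentioned in a remark of \cite{SS} are not considered. Since $d^3-4(d-1)^2=d(d-2)^2+4(d-1)>0$, we have
\[
q\geq 2d-1\geq d+1,\qquad\text{and}\qquad q\geq d+2\ \text{ unless }\ q=3.
\]

\section{Basic properties of polynomial maps}

Polynomials in this section have coefficients in $V$. Recall that a polynomial of degree less than $q$ is determined by its values.

\begin{lemma}\label{lem:poly}
{\rm (i)} Let $q>2k$. A map $G:\K^m\to V$ which is polynomial of degree at most $k$ on every affine line is polynomial of degree at most $k$.

{\rm (ii)} Let $q\geq 2d-1$ and $m\geq1$. A map $F:\K^{m+1}\to V$ which is a form of degree $d$ on every $2$-dimensional subspace is a form of degree $d$.
\end{lemma}

\begin{proof}
Both parts are proved by induction on $m$, the case $m=1$ being the hypothesis.

(i) Lagrange interpolation in the last variable, at distinct $t_0,\dots,t_k\in\K$, gives $G(y,t)=\sum_i p_i(t)G(y,t_i)$ with $\deg p_i\leq k$. By induction $G$ is a polynomial of some degree $h\leq 2k<q$. If $G\neq0$, its homogeneous part of degree $h$ is non-zero at some $b\in\K^m$. Then $t\mapsto G(tb)$ has degree $h$, so $h\leq k$.

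(ii) By induction $F(0,y)$ is a form in $y\in\K^m$. Subtracting it, we may assume $F(0,y)=0$. For $b\neq0$, the coefficient of $t^d$ in the binary form $F(s,sa+tb)$ is now $F(0,b)=0$. So $G(y):=F(1,y)$ has degree at most $d-1$ on every affine line, and by (i) it is a polynomial of degree at most $d-1$. The form $x_0^d\,G(y/x_0)$ equals $F(x_0,y)$ for $x_0\neq0$ by homogeneity, and both vanish for $x_0=0$.
\end{proof}

\section{Proof of the Main Result}

\subsection{The geometry of the curves}

Let $\cP$ be the geometry with point set $X$ whose lines are the curves of $X$. For a point $x$ of a projective space $S$, write $S/x$ for the projective space of lines of $S$ through $x$.

\begin{prop}\label{prop:space}
The geometry $\cP$ is a projective space. For $x\in X$, the set $T_x$ is a subspace of $\mP(V)$, and $L\mapsto T_x(L)$ is an isomorphism $\cP/x\to T_x/x$. In particular $\dim\cP=\dim T_x=n$.
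\end{prop}

\begin{proof}
Distinct curves through $x$ have distinct tangent lines at $x$: a common tangent line would lie in $X$ by (V2), and hence in both curves, contradicting (V1).

We check Veblen's axiom. Let $a,b,c$ be a triangle of $\cP$, and let $x\in ab$ and $y\in ac$ be different from its vertices. The planes $T(x,ac)$ and $T(x,bc)$ both contain $T_x(ab)$ and $T_x(xc)$, so they coincide. Hence $T_x(xy)=T_x(xz)$ for some $z\in bc$, and $xy=xz$ meets $bc$. Thus $\cP$ is a projective space.

The injection $L\mapsto T_x(L)$ maps each line of $\cP/x$ onto a line of $\mP(V)/x$, by (V3). It is therefore an isomorphism onto a subspace.
\end{proof}

From now on lines, planes and hyperplanes are those of $\cP$, unless they are called tangent. For a subspace $S$ of $\cP$, let $W(S)$ be the space of linear functionals on the subspace of $V$ spanned by the points of $S$. For $f\in W(S)$ and a line $L\subset S$, put $f_L:=f\circ\gamma_L$. This is a binary form of degree $d$. It has a zero at $x\in L$ if and only if $f$ vanishes at $x$, and a multiple zero if and only if $f$ vanishes on $T_x(L)$.

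Let $\dim S\geq 2$, and let $H_1,\dots,H_k$ be distinct hyperplanes of $S$. A line $L\subset S$ is \emph{transversal} to them if it is contained in none of them and none of its points lies on three of them.

\begin{lemma}\label{lem:zeros}
Suppose that $f\in W(S)$ vanishes on $H_1,\dots,H_k$ and that $L$ is transversal. Then $f_L$ is divisible by $\ell_1\cdots\ell_k$, where $\ell_i$ is a linear form whose zero is $L\cap H_i$. In particular, if $k=d+1$ then $f$ vanishes on $L$.
\end{lemma}

\begin{proof}
We only have to see that a point $x\in L\cap H_i\cap H_j$, $i\neq j$, is a multiple zero. Now $f$ vanishes on the tangent lines at $x$ of all lines in $H_i$ or $H_j$. Since $H_i/x$ and $H_j/x$ span $S/x$, Proposition~\ref{prop:space} shows that $f$ vanishes on $T_x(L)$.
\end{proof}

\subsection{A dimension count}

\begin{prop}\label{prop:planes}
Every plane $\Pi$ satisfies $\dim W(\Pi)\geq\binom{d+2}{2}$.
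\end{prop}

\begin{proof}
For $n=2$ this is the hypothesis on $V$, so let $n\geq3$. By the Veblen--Young theorem \cite{VY}, a projective space of dimension at least $3$ is coordinatized by a division ring. For $\cP$ this ring is isomorphic to $\K$, because $\cP/x\cong\mP^{n-1}(\K)$ and $n-1\geq2$. (We do not yet claim any compatibility with the parametrizations.)

Fix distinct $t_0,\dots,t_d\in\K$. Identify a subspace $S$ of dimension $m\geq1$ with the projective space of polynomials $p\in\K[t]$ of degree at most $m$, and let $H_i$ be the hyperplane $p(t_i)=0$. Let $W_k(S)$ consist of the $f\in W(S)$ that vanish on $H_i$ for all $i<k$. We claim that, for every such identification,
\begin{equation}\label{eq:bound}
\dim W_k(S)\leq\binom{m+d-k}{m}\qquad(0\leq k\leq d+1).
\end{equation}
For $m=1$ this counts binary forms with $k$ given zeros. For $m\geq 2$ we use induction on $m$ and descending induction on $k$.

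Let $k=d+1$, and let $[p]$ be a point on no $H_i$. For each triple $I$ of indices, let $p_I$ be the polynomial of degree at most $2$ that agrees with $p$ at the $t_i$, $i\in I$. There are $\binom{d+1}{3}<q^2$ triples, so some $r\neq0$ of degree at most $2$ is proportional to no $p_I$. Then no non-trivial combination of $p$ and $r$ vanishes at three of the $t_i$. Hence $[p]$ and $[r]$ span a transversal line, and Lemma~\ref{lem:zeros} gives $W_{d+1}(S)=0$.

Let $k\leq d$. Division by $t-t_k$ identifies $H_k$ with the projective space of polynomials of degree at most $m-1$. Restriction then maps $W_k(S)$ to $W_k(H_k)$, with kernel $W_{k+1}(S)$. So \eqref{eq:bound} follows from Pascal's rule.

Any hyperplane $H$ of $S$ can serve as $H_0$. By \eqref{eq:bound} with $k=1$,
\[
\dim W(S)-\dim W(H)\leq\binom{m+d-1}{m}=\binom{m+d}{d}-\binom{m-1+d}{d}.
\]
Now start from $\dim W(\cP)\geq\binom{n+d}{d}$ and descend along a flag to $\Pi$.
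\end{proof}

\begin{cor}\label{cor:exist}
Let $L_1,\dots,L_k$, $k\leq d$, be distinct lines of a plane $\Pi$, no four of them concurrent. The $f\in W(\Pi)$ that vanish on these lines form a space of dimension at least $\binom{d-k+2}{2}$.
\end{cor}

\begin{proof}
The line $L_{j+1}$ is transversal to $L_1,\dots,L_j$. By Lemma~\ref{lem:zeros} it imposes at most $d+1-j$ further conditions.
\end{proof}

\subsection{Coordinates on $\cP$}

\begin{lemma}\label{lem:greedy}
Assume $q\geq d+2$. In a plane $\Pi$, let $L$ be a line, $o\notin L$ a point, $y_1,\dots,y_4$ distinct points of $L$, and $N_i=oy_i$. There are lines $L_1,\dots,L_{d-1}$ of $\Pi$, missing $o$ and the $y_i$ and meeting $L$ in distinct points, with the following property. Apart from $o$, no point lies on four of the lines $N_i,L_j$, and fewer than $q$ points lie on three of them.
\end{lemma}

\begin{proof}
Take distinct points $z_1,\dots,z_{d-1}$ of $L$ other than the $y_i$. For $k=0,\dots,d-2$ in turn, we choose $L_{k+1}$ among the $q-1$ lines of $\Pi$ through $z_{k+1}$ other than $L$ and $oz_{k+1}$. Call a point \emph{double} or \emph{triple} if it lies on exactly two or three of $N_1,\dots,N_4,L_1,\dots,L_k$. There are at most $a_k:=\binom k2+4k$ double points, and $z_{k+1}$ lies on none of these lines. If $q$ is infinite, we can always avoid all double points.

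If $q$ is finite, write the number of triple points as $q-1-r_k$, so that $r_0=q-1$. If $r_k>0$, at least $r_k$ candidates miss all triple points, and one of these contains at most $a_k/r_k$ double points. Take it as $L_{k+1}$. No new point on four lines arises, and $r_{k+1}\geq r_k-a_k/r_k$. As long as $r_k^2>2a_k$, it follows that $r_{k+1}>0$ and $r_{k+1}^2\geq r_k^2-2a_k$. The process therefore reaches its end with $r_{d-1}>0$, because
\[
2\sum_{k=0}^{d-2}a_k=\tfrac13(d-1)(d-2)(d+9)\leq d(d-1)^2<(d^{3/2}-1)^2\leq r_0^2. \qedhere
\]
\end{proof}

For $o\in X$ define $\tau_o:X\setminus\{o\}\to T_o/o$ by $\tau_o(y)=T_o(oy)$.

\begin{prop}\label{prop:persp}
If $L$ is a line and $o\notin L$, the bijection $\tau_o:L\to T(o,L)/o$ is a projectivity. Consequently every perspectivity between lines of $\cP$ is a projectivity.
\end{prop}

\begin{proof}
For $q=3$, every bijection between projective lines is a projectivity. So let $q\geq d+2$. As a projectivity is determined by three points, it suffices to find one that agrees with $\tau_o$ at four given points $y_1,\dots,y_4$. Apply Lemma~\ref{lem:greedy} in the plane $\Pi$ spanned by $o$ and $L$. Let $U$ be the space of all $f\in W(\Pi)$ that vanish on $L_1,\dots,L_{d-1}$ and at $o$. By Corollary~\ref{cor:exist}, $\dim U\geq 3-1=2$.

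Each $f\in U$ yields two linear forms on $2$-dimensional spaces, both depending linearly on $f$. The first, $\lambda_f$, is defined by $f_L=\ell_1\cdots\ell_{d-1}\lambda_f$, with fixed $\ell_j$ as in Lemma~\ref{lem:zeros}. The second, $\mu_f$, is induced by $f$ on the vector space underlying $T(o,L)/o$.

The line $N_i$ is transversal to the $L_j$. So on $N_i$ we already know $d$ zeros of $f$, counted with multiplicity: one at $o$, and $d-1$ away from $o$ and $y_i$. One more zero forces $f$ to vanish on $N_i$. Hence
\begin{equation}\label{eq:equiv}
\lambda_f(y_i)=0\iff f\text{ vanishes on }N_i\iff\mu_f(\tau_o(y_i))=0.
\end{equation}

If $\lambda_f=0$ or $\mu_f=0$, then $f$ vanishes on the $d+1$ lines $N_1,N_2,L_1,\dots,L_{d-1}$. Fewer than $q$ points lie on three of these, so every point of $\Pi$ outside these lines is on a transversal line. By Lemma~\ref{lem:zeros}, $f=0$. Thus $f\mapsto\lambda_f$ and $f\mapsto\mu_f$ are injective, and hence bijective. Sending the zero of $\lambda_f$ to the zero of $\mu_f$, for $f\neq0$, defines a projectivity, and by \eqref{eq:equiv} it maps $y_i$ to $\tau_o(y_i)$.

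Finally, a perspectivity $L\to L'$ with centre $o$ equals $(\tau_o|_{L'})^{-1}\circ\tau_o|_L$.
\end{proof}

\begin{cor}\label{cor:coord}
There is a collineation $\iota:\mP^n(\K)\to\cP$ which restricts to a projectivity on every line.
\end{cor}

\begin{proof}
Fix a hyperplane $H$ and put $A=X\setminus H$. Each line $L\not\subset H$ gives an affine line $L\setminus H$ over $\K$. For $o\in H$, identify the complement of the hyperplane $\tau_o(H\setminus\{o\})$ in $T_o/o$ with the affine space $\K^{n-1}$. Then $\tau_o:A\to\K^{n-1}$ is onto, and its fibres are the affine lines through $o$. On any other affine line it is an injective affine map, by Proposition~\ref{prop:persp}.

Take distinct points $o,o'\in H$. The map $\tau_{o'}$ sends the affine lines through $o$ onto parallel lines, with point at infinity $\tau_{o'}(o)$. Let $h$ be a linear function on $\K^{n-1}$ that is not constant on these. Then $(\tau_o,h\circ\tau_{o'}):A\to\K^n$ is bijective, and it is an affine map on every affine line. So it maps lines onto lines. As $q\geq3$, an affine plane is generated by joining points from any of its triangles. Hence our map preserves planes and parallelism, and extends to a collineation $\cP\to\mP^n(\K)$.

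This collineation is a projectivity on the lines not in $H$. A line in $H$ is the image of such a line under a perspectivity, so by Proposition~\ref{prop:persp} the same holds there. Let $\iota$ be the inverse.
\end{proof}

\subsection{Lifting $\iota$ to a form of degree $d$}

By Corollary~\ref{cor:coord}, every $2$-dimensional subspace $Q$ of $\K^{n+1}$ carries a form $\gamma_Q:Q\to V$ of degree $d$ with $[\gamma_Q(v)]=\iota[v]$ for $v\neq0$. Fix a non-zero $e\in\K^{n+1}$, and scale the $\gamma_Q$ with $e\in Q$ so that they all take the same value at $e$. Together these define a map $F:\K^{n+1}\to V$, homogeneous of degree $d$, with $[F(v)]=\iota[v]$ for $v\neq 0$.

\begin{prop}\label{prop:lift}
The map $F$ is a form of degree $d$ on every $2$-dimensional subspace $P$.
\end{prop}

\begin{proof}
We may assume $e\notin P$. For non-zero $v\in P$ write $F(v)=c(v)\gamma_P(v)$, where the scalar $c(v)$ depends only on $[v]$. We must show that $c(a)=c(b)$ for every basis $a,b$ of $P$.

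Let $x_0,x_1,x_2$ be the coordinates on $E=\K e\oplus P$ with respect to $e,a,b$. Choose distinct non-zero $t_1,\dots,t_d\in\K$, and put
\[
g=\prod_{j=1}^d\,(x_0+t_jx_1+t_j^2x_2).
\]
Then $g$ is non-zero at $e$, $a$ and $b$. Its factors define $d$ lines of the plane $\Pi=\iota(\mP(E))$, no three of them concurrent. By Corollary~\ref{cor:exist}, some non-zero $f\in W(\Pi)$ vanishes on these lines. Every other line of $\Pi$ is transversal. So by Lemma~\ref{lem:zeros} there are scalars $\kappa_Q$ with
\[
f\circ\gamma_Q=\kappa_Q\,g|_Q
\]
for $Q=P$ and for all $Q$ with $e\in Q\subset E$. Evaluation at $e$ shows that the latter scalars have a common value $\kappa$. Hence $f\circ F=\kappa g$ on $E$, and $\kappa\neq0$ because $f\neq0$. Evaluation at $a$ and $b$ now gives $c(a)\kappa_P=\kappa=c(b)\kappa_P$, so $c(a)=c(b)$.
\end{proof}

By Proposition~\ref{prop:lift} and Lemma~\ref{lem:poly}(ii), there are vectors $v_\alpha\in V$ with $F(x)=\sum_{|\alpha|=d}x^\alpha v_\alpha$. The points $[F(x)]$, $x\neq 0$, are exactly the points of $X$, so the $M$ vectors $v_\alpha$ span $V$. Since $\dim V\geq M$, they form a basis. Therefore $\dim V=M$ and $X$ is a Veronese variety $\mathcal V_n^{d^n}$, which proves the Main Result.\qed

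\end{document}
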